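\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\PRF}{\mathsf{PRF}}
\newcommand{\PRG}{\mathsf{PRG}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\rQ}{\mathsf{Q}}
\newcommand{\rH}{\mathsf{H}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Round-Optimal Concurrent Non-Malleable Coin-Tossing\\ with Bare Public-Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao, Yung and Zhao constructed constant-round concurrent non-malleable coin-tossing in the bare public-key model, using collision-resistant hashing and non-black-box zero-knowledge. We show that, with black-box simulation, four rounds are sufficient and necessary. Our only assumption is the commitment scheme already used in their key registration. Thus injective one-way functions suffice, and any one-way function suffices under their convention that a left key may depend on the posted right keys. The same assumption gives four-round concurrent non-malleable zero-knowledge with fully adaptive inputs. For a strict form of coin-tossing, which also prescribes the strings of aborted sessions, we show that six rounds suffice and five are necessary.
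\end{abstract}

\tableofcontents

\section{Introduction}

A concurrent man-in-the-middle (CMIM) adversary takes part in polynomially many sessions of a protocol, in both roles, and schedules all messages. A protocol is concurrently non-malleable (CNM) if such an adversary gains nothing beyond the ability to relay a session. Without setup this is expensive: even concurrent zero-knowledge needs an almost logarithmic number of rounds when the simulator is black-box \cite{CKPR01}.

The bare public-key (BPK) model \cite{CGGM00} adds very little. Players post keys in a file before the sessions begin, and nobody checks the keys. In particular, the adversary may copy or modify the honest ones. Yao, Yung and Zhao \cite{YYZ09} formulated CNM coin-tossing (CNMCT) in this model. Their simulator must plant strings with known trapdoors as the outputs of all sessions at once, and what it produces must not depend on the secret-key it holds. Their main theorem gives a constant-round protocol. It runs the Pass--Rosen argument \cite{PR05} twice in sequence, and so relies on collision-resistant hashing and on non-black-box simulation. This leaves two questions: how many rounds are needed, and under what assumption?

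\subsection{Our contributions}

In \cite{YYZ09}, the key of the left player is a commitment to a seed. Either the commitment is non-interactive, or it is Naor's commitment with its first message taken from the key of the right player. We call these options \emph{independent} and \emph{ordered} registration. We use the same commitment and assume nothing else.

\medskip\noindent\textbf{Assumption A.} \emph{Either non-interactive perfectly binding commitments exist (as they do if injective one-way functions exist), or one-way functions exist and registration is ordered.}

\medskip
Under Assumption A we prove the following. A round is a single message.
\begin{itemize}
\item There is a \emph{four-round} CNMCT protocol with a black-box simulator (Theorem \ref{main}). No three-round protocol has such a simulator (Theorem \ref{lower}).
\item There is a four-round CNM zero-knowledge (CNMZK) argument of knowledge for $\mathcal{NP}$ in which statements are chosen at the last message and the extracted witnesses are independent of the secret-key (Theorem \ref{zk}). The corresponding result of \cite{YYZ09} also needs robust non-interactive zero-knowledge \cite{DDOPS01}.
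\item There is a six-round \emph{strict} CNMCT protocol (Theorem \ref{strict}), and black-box simulation needs at least five rounds for this notion (Theorem \ref{lower}).
\end{itemize}

The two notions differ as follows. In the basic notion, an aborted session has no output and the guarantee is computational. In the strict notion, strings are assigned to aborted sessions too and the guarantee is statistical, as the wording of \cite{YYZ09} asks. Section \ref{clar} compares both with the original definition. We do not know whether five rounds suffice for the strict notion, or whether arbitrary one-way functions suffice with independent registration.

\subsection{Related works}

Non-malleability originates in \cite{DDN91}, and Barak \cite{B02} gave constant-round coin-tossing against a man-in-the-middle with one session on each side. In the plain model, one-way functions give four-round non-malleable commitments and zero-knowledge \cite{GRRV14}, and four-round concurrent non-malleable commitments \cite{COSV17a}. They also give four-round delayed-input non-malleable zero-knowledge, for one left session or for synchronous schedules \cite{COSV17b}. A constant-round construction making black-box use of the function appears in \cite{BCOSV24}. None of these works simulates unboundedly many asynchronous sessions on both sides.

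In the BPK model, four-round concurrent zero-knowledge with concurrent soundness is studied in \cite{DV05,SV12}, without a man-in-the-middle. Constant-round CNMZK is given in \cite{OPV08}. The CNMZK protocol of \cite{DDL06} takes five rounds from one-way functions and four from one-way permutations. However, \cite{YYZ09} attacks it with statements related to the verifier's key. Both \cite{OPV08} and \cite{DDL06} fix the statement when a session starts. To our knowledge, \cite{YYZ09} has remained the best result on CNMCT in this model.

We borrow several ideas. The form of the keys and of the output comes from \cite{YYZ09}, the two-preimage technique from \cite{FS90}, and the extraction of one trapdoor per key from \cite{CGGM00}. Non-malleable witness indistinguishability, and its connection with non-malleable commitments, are developed in \cite{OPV08,LPV09}. Proofs that survive a bounded number of rewindings are used in \cite{BGJ18,GR19}. Our control of expected time is a variant of that in \cite{GK96}. The lower bounds adapt arguments of \cite{GKr96,MR01,KO04}.

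Two things are new. The first is a protocol in which non-malleability is needed only for the long-term keys. The second is a sampling procedure that learns polynomially many keys without biasing the simulated view.

\section{Preliminaries}

\textbf{Basic notation.} The security parameter is $n$. We write ``w.o.p.'' for ``except with negligible probability''. Hardness and indistinguishability are with respect to polynomial-size circuits.

We often prove an indistinguishability claim for every fixed value of some data of polynomial length, such as keys and trapdoors. Applying the claim to the worst value gives one negligible bound for all values, even if the distinguisher is given the data. The claim therefore remains true when the data are drawn from any distribution, efficiently samplable or not.

We use a length-preserving one-way function $f$ and a pseudorandom function $\PRF_\sigma$ with $\sigma\in\{0,1\}^n$ \cite{GGM86,HILL99}. Inputs of $\PRF_\sigma$ are tuples, encoded injectively at a fixed length. Outputs have $n$ bits unless the context requires more.

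We also use a commitment $\Com_\rho(m;d)$ with randomness $d$. It is computationally hiding for every string $\rho$, and perfectly binding for all but a negligible fraction of the strings $\rho$. Naor's scheme provides this from any one-way function \cite{N91}. For a non-interactive scheme, $\rho$ is empty.

\begin{lemma}\label{fork}
Suppose a random process draws a uniform challenge at a marked moment, and may later succeed. Run it once. If it succeeds, resume it repeatedly from just before the marked moment, with fresh coins, until there are $k$ successes in all. The expected number of resumptions is at most $k-1$. If $B$ is a set of $k$-tuples of challenges of density $\beta$, then the probability that the first run succeeds and the $k$ successful challenges form a tuple in $B$ is at most $\beta^{1/k}$.
\end{lemma}

\pf Fix the state before the marked moment, and let $p>0$ be the probability of success from it. The expectation is $p\cdot(k-1)/p$. The probability is at most $\min\{p,\,p\cdot\beta/p^k\}\le\beta^{1/k}$. \done

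\subsection{A proof that may be answered twice}

The following three-message proof $\Sigma$ follows \cite{IKOS07}. It shows knowledge of $w\in\{0,1\}^n$ with $f(w)\in\{y_0,y_1\}$, and has $n$ independent coordinates.

In each coordinate the prover splits $w$ into nine random XOR-shares. It emulates a perfectly correct, perfectly $4$-private nine-party protocol \cite{BGW88} that tests whether $f(w)\in\{y_0,y_1\}$. It commits to each of the nine views with $\Com_\rho$. The verifier picks one of the $36$ pairs of parties at random. The prover opens the two views, which must be consistent and have output $1$.

\begin{lemma}\label{sigma}
(a) If $\Com_\rho$ is binding, a witness can be computed from $36$ accepted transcripts that share their first message and whose challenges take all $36$ values in some coordinate.

(b) For every $\rho$, the proof is witness indistinguishable, even if the verifier obtains answers to two challenge vectors for the same first message. This holds also for polynomially many concurrent proofs.
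\end{lemma}

\pf (a) Nine pairwise consistent views are the views of one correct execution \cite{IKOS07}. By perfect correctness, their shares add up to a witness.

(b) By a hybrid argument it suffices to change the witness in one coordinate of one proof. The list of at most two pairs requested there has constantly many possible values $o$. Fix $o$, and consider the probability that the list is $o$ and the distinguisher accepts. By hiding, it changes negligibly if the views of the parties outside $o$ are replaced by zeros; the reduction stops if the requests depart from $o$. At most four views remain, and by privacy their distribution does not depend on the witness. Now sum over $o$. \done

\subsection{A non-malleable delayed-input proof}

We use the four-message tag-based commitment of Ciampi, Ostrovsky, Siniscalchi and Visconti \cite{COSV17a}, which exists if one-way functions do. The receiver speaks first. Acceptance and openings are checked from the transcript. Tags of any fixed polynomial length are obtained by scaling the security parameter. The \emph{value} of a transcript is the value to which it can be opened, and is $\bot$ if there is none or the transcript is rejected. We need three properties.

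\begin{description}
\item[(N1) Non-malleability.] Let an efficient adversary receive one commitment under a given tag, while it gives polynomially many commitments, with any schedule. Its view, together with the values of its commitments under other tags, is indistinguishable for any two values of the commitment it receives.
\item[(N2) Early binding.] W.o.p.\ over the receiver's first message, every second message admits at most one value to which some completion can be opened. We call this the \emph{bound value} ($\bot$ if there is none).
\item[(N3) Validity.] An efficient committer produces an accepted transcript with no opening only with negligible probability.
\end{description}

Property (N1) is the one-many case of the main theorem of \cite{COSV17a}. The other two come from its construction. It runs the basic commitment of \cite{GRRV14}, whose second message contains a Naor commitment to the value, together with an argument of knowledge of an opening.

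Let $\Lambda$ be the Lapidot--Shamir proof \cite{LS90} with all its commitments made by this scheme, under one tag. Its statement is needed only for the fourth message. There it is reduced to Hamiltonicity of a directed graph $G$ on $m$ vertices, where $m$ is known in advance. The reduction efficiently converts witnesses to Hamiltonian cycles and back.

During messages 1--4 the prover commits, entry by entry, to the adjacency matrices of $n$ random Hamiltonian cycles $C_1,\dots,C_n$ on $m$ vertices. Message 3 also carries a fresh uniform challenge $e\in\{0,1\}^n$. In message 4 the prover answers each coordinate $j$:
\begin{itemize}
\item If $e_j=0$, it opens the whole matrix, which must be a Hamiltonian cycle.
\item If $e_j=1$, it sends a random permutation $\pi_j$ that maps its cycle in $G$ onto $C_j$. It opens the entries at the non-edges of $\pi_j(G)$, which must be $0$.
\end{itemize}
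The verifier also checks that all commitments are accepted.

For an arbitrary prover, let $C_j$ be the matrix of bound values. From now on we disregard the negligible event excluded in (N2). Suppose a proof is accepted, $e_j=1$, and $C_j$ is a Hamiltonian cycle. Then $\pi_j^{-1}(C_j)$ is a Hamiltonian cycle of $G$, and we say that coordinate $j$ \emph{encodes} the corresponding witness. The following is immediate.

\begin{description}
\item[(E)] Let two accepted proofs share their first two messages and have challenges $e,e'$. Their statements may differ. If $e_j=1$ and $e'_j=0$, then coordinate $j$ of the first proof encodes a witness, and this witness is efficiently computable from the two transcripts.
\end{description}
Call $(e,e')$ \emph{far} if there are at least $n/8$ such $j$. By the Chernoff bound, all but a $2^{-\Omega(n)}$ fraction of the pairs are far.

\begin{lemma}\label{nmwi}
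Let an efficient adversary interact concurrently with provers and verifiers of $\Lambda$, where the provers use tags from a fixed polynomial-size set $\mathcal T$. Just before the last message of each prover, the adversary supplies a statement with two witnesses $w^0,w^1$, and the prover uses $w^\gamma$. Then the adversary's view, together with the matrices $C_j$ of its accepted proofs with tags outside $\mathcal T$, is indistinguishable for $\gamma=0$ and $\gamma=1$.
\end{lemma}

\pf It suffices to change the witness in one coordinate $j$ of one prover. If this coordinate is never answered, or is answered with $e_j=0$, the witness is not used in it. So fix a tag in $\mathcal T$, and let $E$ be the event that this prover has this tag and answers with $e_j=1$. We show that the probability that $E$ occurs and the distinguisher accepts is, up to a negligible amount, independent of the witness.

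Replace the $m$ commitments to $1$ in coordinate $j$ by commitments to $0$, one at a time. On $E$ none of them is opened. Each replacement therefore gives an adversary for (N1). It receives the affected commitment from outside, forwards all commitments made by the original adversary to outside receivers, and emulates everything else. It stops once $E$ becomes impossible. By (N2) and (N3), the values supplied in (N1) determine the required matrices w.o.p. Hence each replacement changes our probability negligibly.

After all replacements, the cycle chosen for coordinate $j$ is used only to choose $\pi_j$. So $\pi_j$ is a uniform permutation, whichever witness is used. \done

\section{The CMIM Setting in the BPK Model}

We use the setting of \cite{YYZ09}. An honest left player $L$ and an honest right player $R$ have keys $(PK_L,SK_L)$ and $(PK_R,SK_R)$. For a polynomial $s=s(n)$, an $s$-CMIM adversary $\A$ is a polynomial-time machine whose auxiliary input is fixed before the keys. It adds at most $s$ keys to the public file, which is a set of left keys and right keys.

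With \emph{independent} registration, the honest keys are generated independently, and $\A$ sees both before posting its own. With \emph{ordered} registration, all right keys are posted first, and the generator of a left key may read them. In each of the two phases, $\A$ sees the honest key before posting its own.

The file is then frozen. The adversary runs up to $s$ \emph{left sessions} with $L$ and up to $s$ \emph{right sessions} with $R$, under any schedule. At the start of a session it selects any key of the appropriate kind from the file as its own, possibly an honest one. Honest sessions use independent coins.

A session is \emph{completed} if all its messages have been exchanged and the honest player accepts. It then outputs an $n$-bit string. The \emph{view} consists of the auxiliary input and random tape of $\A$, the file, the transcript, and the outputs of completed sessions. In our protocols the outputs are determined by the transcript.

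\section{Formulating CNM Coin-Tossing, Revisited}

A \emph{CRS sampler} $\M$ is an efficient algorithm that outputs pairs $(r,\tau)$, where $r\in\{0,1\}^n$ is pseudorandom. One thinks of $\tau$ as a trapdoor for $r$. The intended guarantee of \cite{YYZ09} is that every output is either fresh or copied from the opposite side, and that no output is copied twice. We express this by an ideal process.

\begin{definition}[dealer]
A \emph{dealer} for $\M$ is a random process, not necessarily efficient, that fixes the keys and the adversary's tape and then produces a view. While doing so, it may repeatedly \emph{serve} one left session, one right session, or one of each, none of them served before. After it makes this choice, a fresh $(r,\tau)\leftarrow\M$ is attached to the chosen sessions, and the dealer learns $r$. At the end, each of the $2s$ sessions that is still unserved is served separately. W.o.p., every completed session must output its attached string.
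\end{definition}

The $s$ pairs attached on the left are thus independent samples of $\M$, and so are the $s$ pairs attached on the right.

\begin{definition}[CNMCT]\label{def}
Consider a protocol in which two honest players w.o.p.\ complete with the same output. It is a \emph{CNMCT protocol} if for every $s$-CMIM adversary there is an expected polynomial-time simulator $S=(S_{KEY},S_{PROOF})$ as follows.

$S_{KEY}$ outputs $(PK_R,SK_R,SK'_R)$. Here $(PK_R,SK_R)$ is distributed as an honest key pair, and $SK_R,SK'_R$ are independent, identically distributed, and both valid for $PK_R$. $S_{PROOF}$ gets the file, the honest public-keys, $SK_R$ and access to $\M$, but not $SK_L$. It outputs $(str,sta)$. For every CRS sampler $\M$ we require:
\begin{itemize}
\item \textbf{Simulatability.} $(SK_R,SK'_R,str)$ is indistinguishable from $(SK_R,SK'_R,\text{real view})$.
\item \textbf{Strategy-restricted and predefinable randomness.} For some dealer, $(str,sta)$ is indistinguishable from the dealer's view together with the pairs attached to its completed sessions.
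\item \textbf{Secret-key independence.} For every polynomial-time relation $\mathcal R$, the probabilities of $\mathcal R(SK_R,str,sta)=1$ and of $\mathcal R(SK'_R,str,sta)=1$ differ negligibly.
\end{itemize}
The protocol is \emph{strict} if $sta$ lists a pair for each of the $2s$ sessions, and $(str,sta)$ is statistically close to the dealer's view together with all attached pairs.
\end{definition}

The simulator is \emph{black-box} if one machine works for all adversaries, using only the adversary's next-message function after registration. The adversary's tape and auxiliary input are hidden from it, and are appended to $str$ afterwards. Its expected number of steps, counting an oracle call as one, is a fixed polynomial in $n$ and $s$.

\subsection{Discussions and clarifications}\label{clar}

Definition \ref{def} departs from the text of \cite{YYZ09} in three places.

\head{Adaptive copying.} That text asks for the outputs to be a convex combination of distributions, each with a fixed pattern of copies. No protocol achieves this literally. An adversary can relay one session, and then relay a second one exactly when the first output begins with $0$. The pattern is then correlated with the strings. A dealer may choose the pattern adaptively. If it chooses in advance, one obtains exactly those convex combinations.

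\head{Random keys.} The ensembles of \cite{YYZ09} are indexed by the keys. The proof there uses the hiding of $PK_L$ and the one-wayness of $PK_R$, and takes the auxiliary input to be independent of both. Accordingly, our probabilities include key generation.

\head{Aborted sessions.} The simulator of \cite{YYZ09} assigns samples to aborted sessions too, and each side is required to be distributed as $s$ independent samples. Our strict notion includes this requirement. The basic notion constrains only completed sessions, which are the only ones that supply a string to a later protocol. We treat both notions.

\section{Four-Round CNM Coin-Tossing in the BPK Model}

\subsection{Implementation}

\textbf{High-level overview.} As in \cite{YYZ09}, the output is $u\oplus v$. The right player chooses $v$, and $u$ is a pseudorandom value determined by the seed in the left key. A simulator that knows the seed of a left key can set the output through $v$. One that knows a secret for a right key can set the output by lying about $u$.

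The proofs of the two players overlap in time. Extracting from one may therefore rewind the other, which is why $\Sigma$ must tolerate two answers. Non-malleability has a single task: to ensure that the simulator extracts a seed from each new left key. So the tag is simply the long-term commitment. An adversary that reuses the honest commitment is handled by an authenticator $t$, whose correctness is part of the statement proved. The protocol $\Pi$ is given in Figure \ref{prot}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}\small
\begin{description}
\item[Right key.] Choose $s_0,s_1\in\{0,1\}^n$, a bit $b$ and a string $\rho_R$ at random. Let $y_i=f(s_i)$, $PK_R=(\rho_R,y_0,y_1)$ and $SK_R=s_b$.
\item[Left key.] Choose $\sigma$ and $\rho_L$ at random. $PK_L$ consists of $\rho_L$ and one entry $(\rho,\Com_\rho(\sigma;d_\rho))$ for each distinct string $\rho$ in the posted right keys. With independent registration there is a single entry, with $\rho$ empty. $SK_L$ consists of $\sigma$ and the $d_\rho$.
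\end{description}
In a session, let $(\rho_R,c)$ be the entry of the left key for the string of the right key. Malformed keys and messages are rejected. The proof $\Sigma$ uses $\Com_{\rho_L}$, and the proof $\Lambda$ uses the tag $(\rho_R,c)$.
\begin{description}
\item[Stage 1 ($R\to L$).] Message 1 of $\Sigma$ for $(y_0,y_1)$, and message 1 of $\Lambda$.
\item[Stage 2 ($L\to R$).] The challenge of $\Sigma$, message 2 of $\Lambda$, and a random $x\in\{0,1\}^n$.
\item[Stage 3 ($R\to L$).] The answer of $\Sigma$, message 3 of $\Lambda$, and a random $v\in\{0,1\}^n$.
\item[Stage 4 ($L\to R$).] If its checks in $\Sigma$ and $\Lambda$ pass, $L$ sends a random $x'\in\{0,1\}^n$ and
\[u=\PRF_\sigma(0,x),\qquad t=\PRF_\sigma(1,x,v,x').\]
It completes $\Lambda$ for the statement that there exists either
\begin{itemize}
\item a \emph{key witness}: $(\sigma,d)$ such that $c=\Com_{\rho_R}(\sigma;d)$ and both equations hold; or
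\item a \emph{trapdoor witness}: $w$ such that $f(w)\in\{y_0,y_1\}$.
\end{itemize}
A witness includes a bit giving its type. $L$ uses its key witness.
\item[Output.] $L$ outputs $u\oplus v$. So does $R$, if it accepts $\Lambda$.
\end{description}
\end{minipage}}
\caption{The four-round protocol $\Pi$}\label{prot}
\end{figure}

\begin{theorem}\label{main}
Under Assumption A, $\Pi$ is a four-round CNMCT protocol in the BPK model, with a black-box simulator.
\end{theorem}

\subsection{Analysis}

Assumption A implies one-way functions, and hence all the tools used. Completeness is clear.

\head{The description of the simulator.} $S_{KEY}$ generates the right key honestly and sets $SK'_R=s_{1-b}$. Let $\Gamma$ consist of all coins of key generation and the tape and auxiliary input of $\A$. It determines the file. Except when bounding the running time, we assume that $\Com$ is binding under the two honest strings $\rho_L,\rho_R$. This holds w.o.p.

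The \emph{name} of a left session is the right key selected by $\A$. A \emph{secret} for this name is a preimage of one of its two images. The name of a right session is the commitment $c$ in its tag, and the secret for it is the unique seed to which $c$ opens, if there is one. Let $c^*$ be the commitment of the honest left key for $\rho_R$. Right sessions named $c^*$ are called \emph{exempt}. There are at most $\ell=s+2$ names. A \emph{table} $T$ is a list of distinct names other than $c^*$, each with a secret.

A left session \emph{exposes} its name when its proof $\Sigma$ is accepted. A non-exempt right session exposes its name when it is completed. We define two ways of running $\A$ with a table $T$. In both, the run stops and is called \emph{stuck} as soon as a name outside $T$ is exposed.

\begin{description}
\item[Plain run $\rP(T)$.] Right sessions are honest. In left sessions, $u$ and $t$ are uniform strings, drawn at Stages 2 and 4 respectively, and $\Lambda$ is completed with the trapdoor witness from $T$. Everything else is honest.
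\item[Forced run $\rQ(T)$.] This is the plain run with two changes.
\begin{itemize}
\item At Stage 3 of a right session whose name has seed $\sigma'$ in $T$, attach a fresh $(r,\tau)\leftarrow\M$ to the session and send $v=r\oplus\PRF_{\sigma'}(0,x)$.
\item At Stage 4 of a left session, attach a fresh $(r,\tau)\leftarrow\M$ to the session and send $u=r\oplus v$. Attach the same pair to the first unserved exempt session that has already exchanged the same $x$ and $v$, if there is one.
\end{itemize}
The output of the run is the view and the pairs attached to completed sessions.
\end{description}

Write $\rP(T;\omega)$ for the plain run with coins $\omega$. A plain run uses a secret only after its name is exposed. Hence, for $T\subseteq T'$,
\begin{equation}\label{cons}
\rP(T;\omega)\text{ and }\rP(T';\omega)\text{ coincide until the former is stuck.}
\end{equation}

A \emph{learning step} on $T$ performs a fresh run $\rP(T)$. If the run is not stuck, the table is unchanged. Otherwise it is stuck at some session. Return to the moment just before the honest player drew its challenge in that session: Stage 2 on the left, Stage 3 on the right. Resume with fresh coins until $35$ further continuations are stuck at the same session. Then look for a preimage by Lemma \ref{sigma}(a) on the left, or for a key witness by (E) on the right. If one is found and verified, append the name and its secret to $T$. Otherwise the step \emph{fails}.

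Starting from the empty table, learning steps define a chain $T_0\subseteq T_1\subseteq\cdots$. After a failure the chain is constant. Let $T_\infty$ be its final table. A transcript \emph{fits} $T$ if it exposes only names in $T$ and, when $T$ is nonempty, exposes the last name of $T$.

It would be wrong to restart after each new key and output the first run that is not stuck. If $\A$ uses its only key in half of all runs, it would use it in only a quarter of the runs so produced. Instead, $S_{PROOF}$ proceeds as follows.

\begin{enumerate}
\item Draw coins $\omega$, independently of the chain. Compute $T_0,T_1,\dots$ up to the first $T_k$ for which $\rP(T_k;\omega)$ is not stuck, and let $T=T_k$. Give up if a learning step fails first.
\item Repeatedly perform a fresh run $\rQ(T)$ followed by a fresh run $\rP(T)$. Return the output of the first forced run that fits $T$. Give up if $n$ plain runs have fitted $T$ before this happens.
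\end{enumerate}

We now verify the running time and the three properties of Definition \ref{def}.

\begin{itemize}\item\textsf{Expected polynomial time}\end{itemize}

Fix $\Gamma$. Apply Lemma \ref{fork} to each session, with success meaning that the run is stuck at that session. It shows that a learning step on any table makes at most $1+70s$ runs and resumptions in expectation.

Let $g_k$ be the probability that $\rP(T_k)$ is stuck, and set $g_k=0$ if one of the first $k$ steps has failed. A stuck learning step either adds a missing name or ends the chain, so there are at most $\ell$ such steps. By (\ref{cons}), $g_k$ is non-increasing. Therefore
\begin{equation}\label{sum}
\sum_{k\ge0}\mathbb E[g_k]\le\ell,\qquad \mathbb E[g_N]\le\ell/N\quad(N\ge1).
\end{equation}
Since $\omega$ is independent of the chain, the simulator performs learning step $k+1$ with probability $\mathbb E[g_k]$. This decision does not depend on the coins of that step. So Step 1 takes expected polynomial time.

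Now fix the whole chain, and let $U_0\subset\dots\subset U_h=T_\infty$ be its distinct tables, where $h\le\ell$. Let $p_a$ be the probability that $\rP(U_a)$ fits $U_a$. By (\ref{cons}), Step 1 selects $U_a$ exactly when $\rP(U_a;\omega)$ fits $U_a$. This has probability $p_a$. Step 2 then makes at most $n/p_a$ iterations in expectation. The total expectation is at most $n(\ell+1)$.

\begin{itemize}\item\textsf{Simulatability}\end{itemize}

Call a completed right session \emph{truthful} if its statement has a key witness. Call it \emph{cheating} if at least $n/8$ of its coordinates encode trapdoor witnesses.

\begin{lemma}\label{real}
In the real execution, w.o.p.\ every completed right session is truthful and not cheating.
\end{lemma}

\pf Fix a right session. Run the real execution, including key generation, until just before Stage 3 of this session. Then continue it twice independently, with challenges $e$ and $e'$. By convexity, an event about this session that has probability $\varepsilon$ occurs in both continuations with probability at least $\varepsilon^2$.

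Suppose the session is cheating with probability $\varepsilon$. Given a cheating first continuation, $e'$ equals $1$ on all its trapdoor coordinates with probability at most $2^{-n/8}$. So by (E), an efficient algorithm that knows $SK_L$ and $s_b$ finds a preimage of $y_0$ or $y_1$ with probability at least $\varepsilon^2-\negl$.

Let $\delta_{b,i}$ be the probability that its output is a preimage of $y_i$ when it uses $s_b$. The algorithm does not use $s_{1-b}$, so $\delta_{b,1-b}$ is negligible by one-wayness. Each first message of $\Sigma$ is answered at most twice in the two continuations. So Lemma \ref{sigma}(b) gives $\delta_{b,b}\le\delta_{1-b,b}+\negl$. All four probabilities are therefore negligible, and so is $\varepsilon$.

Next suppose that, with probability $\varepsilon$, the session is completed but is neither truthful nor cheating. If this happens in both continuations, then $(e,e')$ is not far. Otherwise (E) would give $n/8$ coordinates of the first continuation that encode witnesses, all necessarily of trapdoor type. Hence $\varepsilon^2$ is negligible. \done

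To pass from real to plain runs, define the \emph{keyed run} $\rH(T)$. It is $\rP(T)$ with $u$ and $t$ computed from $\PRF_\sigma$, as in the protocol. It still uses trapdoor witnesses, so it never uses the strings $d_\rho$. A run is \emph{bad} if some completed right session is not truthful, or is non-exempt and cheating. Let $\beta(\Gamma)$ be the probability, given $\Gamma$, that the real execution is bad. By Lemma \ref{real}, $\mathbb E[\beta(\Gamma)]$ is negligible.

\begin{lemma}\label{keyed}
For every $\Gamma$ and $T$, the transcript of $\rH(T)$ is indistinguishable from that of the real execution stopped when a name outside $T$ is exposed. Moreover, $\rH(T)$ is bad with probability at most $\beta(\Gamma)+\negl$.
\end{lemma}

\pf The two executions differ only in the witnesses used in $\Lambda$. Apply Lemma \ref{nmwi}, with $\Gamma$ and $T$ as advice and with the entries of $PK_L$ as $\mathcal T$. Non-exempt right sessions have tags outside $\mathcal T$. Whether they cheat can be decided from the transcript and the matrices supplied by that lemma.

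Truthfulness of any right session, exempt or not, can be decided from the transcript and the seed of its name, or the fact that it has no seed. The seeds are fixed by $\Gamma$, so they too can be given as advice. Thus a distinguisher can test whether the run is bad. \done

A completed exempt session is a \emph{copy} if a previously completed left session has the same $x$, $v$ and $u$. A run with table $T$ is \emph{faithful} if
\begin{itemize}
\item every completed exempt session is a copy, and
\item every completed right session whose name has seed $\sigma'$ in $T$ satisfies $u=\PRF_{\sigma'}(0,x)$.
\end{itemize}
Given $T$, this is efficiently decidable.

\begin{lemma}\label{plain}
Over the choice of $\Gamma$ and the chain, $\rP(T_\infty)$ is w.o.p.\ faithful and not stuck. Its view is indistinguishable from the real view, even given $(s_0,s_1,b)$.
\end{lemma}

\pf Fix a polynomial $N$. The \emph{plain experiment} generates $\Gamma$, performs $N$ learning steps, and then performs one fresh run with $T_N$. It outputs $(s_0,s_1,b)$, the table, whether a step failed, and the view of the last run. The \emph{keyed experiment} is the same, with keyed runs throughout. Both take expected polynomial time. By Markov's inequality, it suffices in the reductions below to consider them cut off after an arbitrary polynomial number of runs and resumptions.

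\emph{The two experiments are indistinguishable.} The keyed experiment can be carried out given $PK_L$ and oracle access to $\PRF_\sigma$. By hiding, we may replace the commitments in $PK_L$ by commitments to $0^n$. We may then replace $\PRF_\sigma$ by a random function. Each evaluation involves a string drawn at that very moment: $x$ at Stage 2, or $x'$ at Stage 4. This is also true after a resumption, since $u$ is kept in the saved state. So w.o.p.\ all evaluation points are distinct, and we may use independent uniform values instead. Restoring the commitments to $\sigma$ gives the plain experiment.

\emph{In the keyed experiment, w.o.p.\ no step fails.} Given $\Gamma$ and the current table, the first run of a step is a fresh keyed run. By Lemma \ref{keyed} and a union bound, w.o.p.\ none of these runs is bad, and neither is the last run.

Suppose a step is stuck at a left session. Extraction succeeds unless no coordinate takes all $36$ values. Such tuples of challenges have density $(1-36!/36^{36})^n$.

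Suppose it is stuck at a right session. This session is non-exempt, and so is not cheating. If the first two successful challenges are far, then (E) gives witnesses from at least $n/8$ coordinates. At least one of them is a key witness.

In both cases the exceptional tuples have exponentially small density. Lemma \ref{fork}, summed over steps and sessions, proves the claim.

\emph{In the keyed experiment, the last run is w.o.p.\ faithful.} Its completed right sessions are truthful. By binding, this settles the sessions with names in $T_N$. It also shows that a completed exempt session has $u=\PRF_\sigma(0,x)$ and $t=\PRF_\sigma(1,x,v,x')$.

If an earlier left session of this run used the same $(x,v,x')$, the exempt session is a copy. Otherwise, w.o.p.\ $t$ is the value of $\PRF_\sigma$ at a point not evaluated before, because the fresh string $v$ did not occur during learning. One more oracle query detects this event. After the first two replacements above, its probability is at most $s2^{-n}$. So it is negligible.

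\emph{Conclusion.} Failure and faithfulness can be read from the output, so both claims hold in the plain experiment as well. By (\ref{sum}), $\rP(T_N)$ is stuck with probability at most $\ell/N+\negl$. By the first claim and Lemma \ref{keyed}, its view is indistinguishable from a real view that is cut short with probability at most $\ell/N+\negl$. By (\ref{cons}), $\rP(T_\infty)$ equals $\rP(T_N)$ unless the latter is stuck.

Hence every probability or advantage in the lemma is $O(\ell/N)+\negl$. These quantities do not depend on $N$, and $N$ is an arbitrary polynomial. So they are negligible. \done

\begin{lemma}\label{forced}
Fix $\Gamma$ and tables $T\subseteq T'$.

(a) The transcripts of $\rP(T)$ and $\rQ(T)$ are indistinguishable.

(b) The outputs of $\rQ(T)$ and $\rQ(T')$ are indistinguishable, if each is replaced by $\bot$ whenever a name outside $T$ is exposed.
\end{lemma}

\pf (a) The transcript does not involve the trapdoors $\tau$. If the strings $r$ are replaced by uniform strings, the two transcripts have the same distribution.

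(b) Until a name outside $T$ is exposed, the runs differ only in right sessions with names in $T'\setminus T$. There $v$ is uniform in one run and is masked by a fresh $r$ in the other. If such a session is completed, the output is $\bot$. So its $\tau$ is never output, and the pseudorandomness of $r$ applies. \done

\begin{lemma}\label{sample}
The output of $S$ is indistinguishable from that of $\rQ(T_\infty)$, even given $\Gamma$.
\end{lemma}

\pf Fix $\Gamma$ and the chain, with $U_a$ and $p_a$ as before. Let $q_a$ be the probability that $\rQ(U_a)$ fits $U_a$. By Lemma \ref{forced}(a), $|p_a-q_a|$ is negligible.

Let $\phi_a$ be the probability that Step 2 gives up on $U_a$. If $p_a>0$, then $\phi_a\le(p_a/(p_a+q_a))^n$. Considering the cases $q_a\ge p_a/2$ and $q_a<p_a/2$ gives
\[p_a\phi_a\le(2/3)^n+2|p_a-q_a|=\negl.\]
Step 1 gives up only if $\rP(T_\infty;\omega)$ is stuck. By Lemma \ref{plain}, $S$ therefore gives up with negligible probability, on average over $\Gamma$ and the chain.

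Let $D$ be a distinguisher. Let $d_a$ be the probability that it accepts the output of $\rQ(U_a)$, conditioned on fitting $U_a$; put $d_a=0$ if $q_a=0$. The probability that $S$ does not give up and $D$ accepts is
\begin{align*}
\sum_a p_a(1-\phi_a)d_a
&=\sum_a\Pr[\rQ(U_a)\text{ fits }U_a\text{ and }D\text{ accepts}]\pm\negl\\
&=\sum_a\Pr[\rQ(T_\infty)\text{ fits }U_a\text{ and }D\text{ accepts}]\pm\negl\\
&=\Pr[\rQ(T_\infty)\text{ is not stuck and }D\text{ accepts}]\pm\negl.
\end{align*}
The second equality is Lemma \ref{forced}(b). It is the only place where $D$ needs to be efficient. The third holds because a run that is not stuck fits exactly one $U_a$. Finally, by Lemmas \ref{plain} and \ref{forced}(a), $\rQ(T_\infty)$ is stuck with negligible probability on average. \done

Lemmas \ref{sample}, \ref{forced}(a) and \ref{plain} together give simulatability.

\begin{itemize}\item\textsf{Strategy-restricted and predefinable randomness}\end{itemize}

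The dealer samples $\Gamma$ and $T_\infty$, and then performs $\rQ(T_\infty)$. It chooses the sessions to be served before each sample is drawn, and serves no session twice. By Lemma \ref{sample}, it remains to show that completed sessions output their attached strings.

By Lemmas \ref{plain} and \ref{forced}(a), the run is w.o.p.\ faithful and not stuck. A completed left session outputs its string by construction. A completed non-exempt right session has its name in the table, and faithfulness gives $u\oplus v=r$.

A completed exempt session $i$ is a copy of a left session $k$, so they have the same output. W.o.p.\ the strings $x$ of left sessions are distinct, and the string $v$ of each exempt session differs from all Stage 3 strings that appeared earlier. Then $i$ sent $v$ before $k$ received it, no other exempt session has this $v$, and no other left session has this $x$. So $i$ was served together with $k$, as required.

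\begin{itemize}\item\textsf{Secret-key independence}\end{itemize}

Let $T^\circ$ be the table of all names other than $c^*$ that have a secret, each with its lexicographically first secret. It depends only on the file, and hence not on $b$. We make three changes to the output of $S$, each undetectable even given $\Gamma$.

First, pass to $\rQ(T_\infty)$, by Lemma \ref{sample}. Second, replace the preimages in $T_\infty$ by those in $T^\circ$. This changes only the witnesses used in $\Lambda$, so Lemma \ref{nmwi} applies; the reduction samples $\M$ itself. Seeds are unique, so the resulting table is contained in $T^\circ$. The run is still w.o.p.\ not stuck. Third, enlarge the table to $T^\circ$, by Lemma \ref{forced}(b).

In $\rQ(T^\circ)$, the bit $b$ only selects the witness used in $\Sigma$. Fix all of $\Gamma$ except $b$, and apply Lemma \ref{sigma}(b) with $T^\circ$ as advice. Writing $O_b$ for the output of $S$ when it uses $s_b$, we conclude that $(s_0,s_1,O_0)$ and $(s_0,s_1,O_1)$ are indistinguishable. The difference to be bounded equals
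\[\frac12\sum_{i\in\{0,1\}}\Big(\Pr[\mathcal R(s_i,O_i)=1]-\Pr[\mathcal R(s_i,O_{1-i})=1]\Big),\]
which is therefore negligible. This proves Theorem \ref{main}. \done

\section{Two Extensions}

\subsection{CNMZK with full adaptive input selection}

Let $Rel$ be an $\mathcal{NP}$-relation whose statements and witnesses have fixed polynomial lengths. In a right session, the adversary announces its statement in the last message. In a left session, it submits a request just before the last message. A public polynomial-time rule either rejects the request or maps it to a statement. A polynomial-size circuit $W$, fixed before the keys, maps each accepted request to a witness for the honest prover.

This covers predetermined inputs, and also inputs supplied by the adversary together with their witnesses. Taking $Rel$ to be circuit satisfiability lets the adversary choose the language as well.

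\begin{theorem}\label{zk}
Under Assumption A, $Rel$ has a four-round argument in the BPK model with the following property. An expected polynomial-time black-box simulator, given neither $SK_L$ nor $W$, outputs $(str,sta)$ satisfying simulatability and secret-key independence. W.o.p., $sta$ contains a witness for every completed right session whose statement is not that of a completed left session.
\end{theorem}

\pf Change Stage 4 of $\Pi$ as follows. On input $(\varphi,w)$, the prover $L$ also sends $\varphi$ and $z=w\oplus\PRF_\sigma(2,x')$. It uses $t=\PRF_\sigma(1,x,v,x',\varphi,z)$. A key witness must now also satisfy
\begin{equation}\label{dec}
Rel\big(\varphi,\ z\oplus\PRF_\sigma(2,x')\big)=1.
\end{equation}
In plain and forced runs $z$ is uniform, so the simulator does not need $W$. Keyed runs compute $z$ honestly. Let $\M$ output uniform strings. Let $sta$ list $z\oplus\PRF_{\sigma'}(2,x')$ for each completed non-exempt right session, where $\sigma'$ is its seed in the table. Strengthen faithfulness by requiring (\ref{dec}), with $\sigma'$, for completed right sessions with names in the table, and by requiring that a copy have the same $\varphi$.

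Lemmas \ref{real} and \ref{keyed} hold with $W$ given to the reductions, since truthfulness is still decidable from the seeds. In Lemma \ref{plain}, each new evaluation of $\PRF_\sigma$ involves the fresh string $x'$, so the two experiments remain indistinguishable. Truthfulness gives (\ref{dec}). The authenticator now covers $\varphi$, which gives the stronger form of copying.

The list $sta$ is an efficient function of the transcript and of the unique seeds. Hence Lemmas \ref{forced} and \ref{sample}, and the proof of secret-key independence, apply unchanged. The simulated run is w.o.p.\ faithful and not stuck, which is the extraction claim. \done

\subsection{Strict coin-tossing}

\begin{theorem}\label{strict}
Under Assumption A, there is a six-round strict CNMCT protocol with a black-box simulator.
\end{theorem}

\pf Run two executions of $\Pi$ with the same keys, the first in rounds 1--4 and the second in rounds 3--6. The right player sends round 5 only if it accepted the first execution. The output is that of the second execution. An adversary for this protocol is a $2s$-CMIM adversary for $\Pi$ with a restricted schedule.

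Use the simulator of Theorem \ref{main}, with the following changes to forced runs. The first execution of a right session uses a uniform $v$ and is never served. The pair of a session is the one attached to its second execution. At the end, unserved sessions receive fresh pairs, and all $2s$ pairs are output.

Plain and keyed runs are unchanged, and Lemma \ref{forced}(a) still holds. As before, $\rQ(T_\infty)$ defines a dealer. A sample drawn in the first execution of a left session either serves one right session alone or counts as the dealer's private randomness.

When the second execution of a right session reaches Stage 3, its name is $c^*$ or has already been exposed. So forced runs, like plain runs, now use a secret only after its name is exposed. The two distributions in Lemma \ref{forced}(b) are therefore \emph{identical}, even with all $2s$ pairs included. The proof of Lemma \ref{sample} then applies to unbounded distinguishers, which gives strictness. Simulatability and secret-key independence follow as before. \done

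\section{On the Optimality of the Round-Complexity}

\begin{theorem}\label{lower}
Assume one-way functions exist. With either form of registration:

(a) no CNMCT protocol with at most three rounds has a black-box simulator;

(b) no strict CNMCT protocol with at most four rounds has a black-box simulator.
\end{theorem}

\pf Let $\PRG$ be a pseudorandom generator from $\lfloor n/2\rfloor$ to $n$ bits. Say that an adversary \emph{wins} if it finds $\tau$ such that some honest session outputs $\PRG(\tau)$. Winning is efficiently decidable from the view. A dealer for uniform strings attaches a string in the range of $\PRG$ with probability at most $2s2^{-n/2}$. So in a CNMCT protocol, every adversary wins with negligible probability.

We contradict this by running the simulator $S$ with the sampler $\M=(\PRG(\tau),\tau)$. Let $X$ be the player who speaks first, and $Y$ the other. Pad the protocol with empty messages to three rounds in (a), and to four in (b). Let the polynomial $\theta\ge1$ bound the expected time of $S$ for $s=2$.

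Let $Y^*$ be the adversary that posts one honestly generated key of each kind and runs one session in the role of $Y$. It follows the protocol, with coins obtained by applying a secret pseudorandom function to the first message.

If this function is replaced by a random one, a real adversary $X^*$ can emulate $S$ against $Y^*$. It generates the two keys that $S$ regards as honest, and posts them as its own. It presents the real honest keys to $S$ as the keys of $Y^*$. The file is the same in both roles and has the correct distribution. For each new first message queried by $S$, $X^*$ opens a session with the honest $Y$ and returns its reply.

(a) By completeness and the first two properties of Definition \ref{def}, $S$ w.o.p.\ outputs a transcript $(m_1,m_2,m_3)$ and a string $\tau$ such that $Y^*$, on receiving $m_1$ and $m_3$, computes the output $\PRG(\tau)$. Stop $S$ after $2\theta$ steps and make the function random. The event still has probability at least $1/3$. Now $X^*$ emulates $S$ and delivers $m_3$ in the session for $m_1$, opening that session if necessary. It wins with probability at least $1/3$.

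(b) Let $\varepsilon\in[1/(80\theta),1/(40\theta)]$ be a power of $1/2$. Give $Y^*$ a second secret pseudorandom function $\chi$, a predicate that equals $1$ with probability $\varepsilon$. After $m_3$, the adversary $Y^*$ can compute its own output $r$. It sends $m_4$ only if there is such an output and $\chi(r)=1$.

Let $(r^\circ,\tau^\circ)$ be the pair that $S$ assigns to the session. By simulatability and strictness, the session is completed with $\chi(r^\circ)=1$ with probability $\varepsilon\pm\negl$. By strictness, $r^\circ$ is statistically close to a sample independent of the adversary's tape, so $\Pr[\chi(r^\circ)=1]=\varepsilon\pm\negl$. Hence
\begin{equation}\label{ab}
\Pr[\text{the session is not completed and }\chi(r^\circ)=1]=\negl.
\end{equation}
Also, w.o.p., $r^\circ=\PRG(\tau^\circ)$, and the session is completed only if $Y^*$ answers the messages in the simulated transcript.

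Stop $S$ after $4\theta$ steps, let it make one further query on its final transcript, and make both functions random. The exceptional events above are efficiently testable, so they remain negligible. The simulator halts in time with probability at least $3/4-\negl$.

Let $S_0$ be the same execution with every request for $m_4$ refused. It is independent of $\chi$. Let $B$ be the set of outputs that $Y^*$ would compute on the queries of $S_0$, so that $|B|\le5\theta$. Given $S_0$ and $B$, the predicate $\chi$ vanishes on $B$ with probability at least $7/8$, and then the two executions coincide. Thus $S_0$ halts in time with probability at least $1/2$.

Suppose $S_0$ halts with $r^\circ\notin B$. With conditional probability at least $7\varepsilon/8$, $\chi$ vanishes on $B$ and $\chi(r^\circ)=1$. In that case $Y^*$ refuses the final transcript, so, up to a negligible event, the event in (\ref{ab}) occurs. Since $1/\varepsilon$ is polynomial, $S_0$ halts with $r^\circ\notin B$ only with negligible probability.

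It follows that $S_0$ outputs $\tau^\circ$ with $\PRG(\tau^\circ)\in B$ with probability at least $1/3$. The adversary $X^*$ emulates $S_0$, picks one of its queries $(m_1,m_3)$ at random, and delivers $m_3$ in the session for $m_1$. It wins with probability at least $1/(15\theta)$, a contradiction. \done

\end{document}
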